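\documentclass[peerreview,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,array}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\PAR}{_{\mathrm{par}}}
\newcommand{\BIT}{_{\mathrm{bit}}}
\newcommand{\PRO}{_{\mathrm{pro}}}

\title{The Expected Capacity of Two-State Fading Channels with Coding over Several Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study communication over $L$ fading blocks, each of which is in either a good or a bad state. The states are known only to the receiver, and the goal is to maximize the expected rate that it decodes. For three blocks we obtain a single-letter characterization of this expected capacity, valid for any degraded pair of discrete or Gaussian channels. The optimal scheme has five layers, one of which carries the modulo-$2$ sum of two independent messages. For every $L$, we characterize the rate region when the receiver is credited for linearly independent parities of the message, and also when it must decode a prefix whose length is set by the number of good blocks. The first of these regions yields the expected capacity for two blocks. For Gaussian fading it also yields the expected capacity for any number of blocks when the good state is sufficiently rare. In the remaining cases with four or more blocks we obtain upper and lower bounds. All the Gaussian capacities are explicit integrals and hold at every signal-to-noise ratio.
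\end{abstract}

\section{Introduction}

In the broadcast approach to slow fading \cite{Cover72,ShamaiSteiner03}, a transmitter that does not know the channel state treats each possible state as a separate receiver, and sends a codeword from which better states decode more. The largest average rate obtainable in this way is called the expected capacity \cite{EGL10}; see also \cite{VerduShamai10}. If the codeword occupies a single block of a scalar Gaussian fading channel, the receivers form a degraded broadcast channel, and superposition coding is optimal \cite{Bergmans74}. Yoo \emph{et al.} \cite{Yoo13} determined how much can be lost against the ergodic capacity in this case.

Part of this loss can be recovered by coding over $L>1$ blocks, but the receivers are then no longer ordered. Even with two states per block there are $2^L$ receivers, and each message bit may be addressed to its own collection of them. Whiting and Yeh \cite{WhitingYeh06} treated certain cases of the two-block problem. Cohen, Steiner and Shamai \cite{CSS20} extended El Gamal's result on products of degraded broadcast channels \cite{ElGamal80} to a layered scheme for two blocks with two states, and optimized its average rate. The survey \cite{Tajer21} gives a broader account. A further difficulty appears with three blocks, because a receiver with two good blocks need not be stronger than a receiver with one. Converses that require degraded \emph{groups} of receivers, such as that of \cite{Weingarten09}, therefore do not apply. To our knowledge, no converse matching the rate of \cite{CSS20} has been published, and the expected capacity has not been determined for any $L\geq3$.

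In this work we solve the two-state problem for two and three blocks. We also solve, for every $L$, two problems that lie on either side of it. In the less demanding one, the receiver may output linearly independent parities of the message rather than individual bits. This is the relevant measure when frames are decoded one at a time and passed to an outer random linear code, for which any independent equation is equally useful. In the more demanding one, the receiver must output a prefix of the message whose length depends only on the number of good blocks. For $L\geq4$ we determine the expected capacity in the original sense only in a range of parameters, and we bound it elsewhere.

The schemes share one structure. Each block carries a superposition code, and the index of each layer is split in two. The \emph{base} index has the rate that the bad channel supports, and the \emph{bin} index has the additional rate that the good channel supports. A good block reveals both indices, while a bad block reveals the base index once the bin index is known. Bad blocks thus act as erasures of the bin indices, and we protect these indices by erasure codes across the blocks.

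Several ingredients come from earlier work. Decoding with part of an index known is familiar from broadcast channels with message side information \cite{KramerShamai07}. Using one maximum distance separable (MDS) code per level is the method of priority encoding transmission \cite{Albanese96}. Averaging over subsets of equal size, while conditioning on nested messages, is the converse technique of symmetric multilevel diversity coding \cite{Roche97,YeungZhang99}. Modulo-$2$ sums of independent streams with different decoding sets were used for asymmetric multilevel diversity coding in \cite{MTD10}. We allocate power by marginal utility functions, as in \cite{Tse97,Yoo13}. The threshold form of our solution for parities also has a counterpart in the optimal pricing of items with two possible values \cite{DDT14}.

Section II defines the channel and the three decoding requirements, and Section III states the results. Section IV contains the proofs for an arbitrary number of blocks, and Section V treats three blocks. The Gaussian formulas are derived in Section VI, and we conclude in Section VII. Three technical lemmas are proved in the appendix.

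\section{Notations and Problem Formulation}

Logarithms are natural, and $[L]=\{1,\dots,L\}$ with $L\geq2$.

\subsection{The Two-State Block-Fading Channel}

We are given two memoryless channels with a common input $X$. The \emph{good} channel has output $B$. The \emph{bad} channel has output $A$, and is a degraded version of the good one. We consider two cases together. In the \emph{discrete} case all alphabets are finite. In the \emph{Gaussian} case
\begin{align}
A=\sqrt{g_A}\,X+Z_A,\qquad B=\sqrt{g_B}\,X+Z_B,\qquad 0<g_A<g_B,
\end{align}
where $Z_A$ and $Z_B$ are circularly symmetric complex Gaussian with unit variance, and every codeword has average power at most $P$.

A frame consists of $L$ blocks of $n$ channel uses each. The \emph{state} $S\subseteq[L]$ is the set of blocks that pass through the good channel, and the other blocks pass through the bad channel. The state is independent of the message and is known only to the receiver. We write $J=|S|$ and $\pi_j=\Pr(J=j)$, and assume that $S$ is uniform over the sets of size $J$ when $J$ is given. The main example is \emph{independent fading}, in which each block is good with probability $p\in(0,1)$ independently of the others. In that case we put $q=1-p$.

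\subsection{Codes and Rate Regions}

\begin{definition}
A \emph{parity code} consists of a message $W$ uniform on $\mathbb{F}_2^N$, an encoder that maps $W$ to a codeword $\X=(X_{it})_{i\in[L],t\in[n]}$, and, for each $s\subseteq[L]$, a binary matrix $G_s$ together with a decoder that estimates $G_sW$ in state $s$. It is a \emph{bit code} if each $G_sW$ is a subset of the bits of $W$. It is a \emph{progressive code} if each $G_sW$ is a prefix of $W$ whose length depends only on $|s|$.
\end{definition}

Encoders and decoders need not be linear. A non-negative tuple $(R_0,\dots,R_L)$ is \emph{admissible} for a class of codes if, for every $\e>0$ and all large $n$, the class contains a code whose error probability is at most $\e$ in every state and which satisfies
\begin{align}
\binom{L}{j}^{-1}\sum_{|s|=j}\frac{\log 2}{n}\operatorname{rank}G_s\geq R_j-\e,\qquad j=0,\dots,L.
\end{align}
The three sets of admissible tuples are closed, and satisfy $\R\PRO\subseteq\R\BIT\subseteq\R\PAR$. The maxima of $\frac1L\sum_j\pi_jR_j$ over these sets are denoted by
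\begin{align}
C\PRO\leq C\BIT\leq C\PAR .
\end{align}
The middle quantity is the expected capacity of \cite{EGL10}.

\subsection{Layerings}

A \emph{chain} with layers $0,\dots,K$ is a Markov chain
\begin{align}
U_0\to U_1\to\cdots\to U_{K-1}\to X\to B\to A,
\end{align}
with $\E|X|^2\leq P$ in the Gaussian case. We set $U_K=X$ and let $U_{-1}$ be constant. For $0\leq k\leq K$, define
\begin{align}
a_k=I(U_k;A|U_{k-1}),\qquad b_k=I(U_k;B|U_{k-1}),\qquad r_k(\kappa)=(L-\kappa)a_k+\kappa b_k.
\end{align}
Degradedness gives $a_k\leq b_k$. One may think of $r_k(\kappa)$ as the rate of layer $k$ when it is designed for $\kappa$ good blocks.

\begin{definition}
In the discrete case, a \emph{layering} is a chain of finite-valued variables. In the Gaussian case, it is a chain specified by $P=z_{-1}\geq z_0\geq\cdots\geq z_K=0$, in which $U_k=X_0+\cdots+X_k$ and the $X_k$ are independent circularly symmetric Gaussians with variances $z_{k-1}-z_k$.
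\end{definition}

A Gaussian layering has
\begin{align}
a_k=\int_{z_k}^{z_{k-1}}a(z)\,dz,\qquad b_k=\int_{z_k}^{z_{k-1}}b(z)\,dz,
\label{eq:ab}
\end{align}
where
\begin{align}
a(z)=\frac{g_A}{1+g_Az},\qquad b(z)=\frac{g_B}{1+g_Bz}.
\end{align}

\section{The Main Results}

We first state the rate regions, in a form that covers both the discrete and the Gaussian case. We then specialize them to explicit formulas for Gaussian fading.

\subsection{The Rate Regions for an Arbitrary Number of Blocks}

\begin{theorem}\label{thm:par}
For every $L$, the region $\R\PAR$ is the closure of the set of non-negative tuples that satisfy
\begin{align}
R_j\leq\sum_{k\leq j}r_k(k)+j\sum_{k>j}b_k,\qquad j=0,\dots,L,
\label{eq:par}
\end{align}
for some layering with layers $0,\dots,L$.
\end{theorem}

\begin{theorem}\label{thm:pro}
For every $L$, the region $\R\PRO$ is the closure of the set of non-negative tuples that satisfy
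\begin{align}
R_j\leq\sum_{k\leq j}r_k(k),\qquad j=0,\dots,L,
\label{eq:pro}
\end{align}
for some layering with layers $0,\dots,L$.
\end{theorem}

Theorem~\ref{thm:par} is an outer bound for bit codes. The scheme that achieves it also gives an inner bound.

\begin{corollary}\label{cor:sys}
For every layering with layers $0,\dots,L$, the region $\R\BIT$ contains all non-negative tuples that satisfy
\begin{align}
R_j\leq\sum_{k\leq j}r_k(k)+\frac{j}{L}\sum_{k>j}r_k(k),\qquad j=0,\dots,L.
\label{eq:sys}
\end{align}
In particular, $\R\BIT=\R\PAR$ when $L=2$.
\end{corollary}

\subsection{The Rate Region of Bit Codes for Three Blocks}

The solution for three blocks contains an additional layer, which is designed for the fractional number $3/2$ of good blocks.

\begin{theorem}\label{thm:bit}
Let $L=3$ and $(\kappa_0,\dots,\kappa_4)=(0,1,\frac32,2,3)$. The region $\R\BIT$ is the closure of the set of non-negative tuples that satisfy
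\begin{align}
R_0&\leq\rho_0,\label{eq:b0}\\
R_1&\leq\rho_0+\rho_1+\tfrac23\rho_2+\tfrac13\rho_3+\tfrac13\rho_4,\\
R_2&\leq\rho_0+\rho_1+\rho_2+\rho_3+\tfrac23\rho_4,\\
R_3&\leq\rho_0+\rho_1+\rho_2+\rho_3+\rho_4,\label{eq:b3}
\end{align}
where $\rho_k=r_k(\kappa_k)$ for some layering with layers $0,\dots,4$.
\end{theorem}

\subsection{The Expected Capacity of Gaussian Fading}

\begin{theorem}\label{thm:gauss}
In the Gaussian case, for every $L$,
\begin{align}
C\PAR&=\frac1L\int_0^P\max_{0\leq k\leq L}\Big\{(L-k)\Pr(J\geq k)\,a(z)+\E[\min(J,k)]\,b(z)\Big\}\,dz,\label{eq:Cpar}\\
C\PRO&=\frac1L\int_0^P\max_{0\leq k\leq L}\Pr(J\geq k)\big\{(L-k)a(z)+kb(z)\big\}\,dz.\label{eq:Cpro}
\end{align}
For $L=2$ we have $C\BIT=C\PAR$. For $L=3$ we have
\begin{align}
C\BIT=\frac13\int_0^P\max_{0\leq k\leq4}w_k\big\{(3-\kappa_k)a(z)+\kappa_kb(z)\big\}\,dz,\label{eq:Cbit}
\end{align}
where
\begin{align*}
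(w_0,\dots,w_4)=\big(1,\ 1-\pi_0,\ \tfrac23\pi_1+\pi_2+\pi_3,\ \tfrac13\pi_1+\pi_2+\pi_3,\ \tfrac13\pi_1+\tfrac23\pi_2+\pi_3\big).
\end{align*}
\end{theorem}

For independent fading the results take the following form, in which the argument $z$ is suppressed.

\begin{corollary}\label{cor:iid}
The expected capacity of independent Gaussian fading is
\begin{align}
C\BIT&=\int_0^P\max\Big\{a,\ (1-q^2)\frac{a+b}{2},\ pb\Big\}dz
\end{align}
for $L=2$, and
\begin{align}
C\BIT&=\int_0^P\max\Big\{a,\ (1-q^3)\frac{2a+b}{3},\ (1-q^2)\frac{a+b}{2},\ p(1+pq)\frac{a+2b}{3},\ pb\Big\}dz
\label{eq:iid3}
\end{align}
for $L=3$. For any $L$ such that $(g_B-g_A)\Pr(J\geq2)\leq(L-1)g_A\pi_1$, it is
\begin{align}
C\BIT=\int_0^P\max\Big\{a,\ (1-q^L)\frac{(L-1)a+b}{L}\Big\}dz.
\label{eq:rare}
\end{align}
\end{corollary}

As an example, take $L=3$, $p=3/4$, $g_A=1$ and $g_B=4$, and put $\theta=a/b=(1+4z)/(4+4z)$. In units of $b/64$, the five terms of \eqref{eq:iid3} are
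\begin{align*}
64\theta,\qquad 21+42\theta,\qquad 30+30\theta,\qquad 38+19\theta,\qquad 48.
\end{align*}
As $z$ grows, the maximum passes from the last term to the first, with changes at $z=\frac{7}{12},\frac74,2,\frac{31}{2}$. All five layers therefore receive power when $P>31/2$. In the same units, the terms $k=2,3$ are $39+18\theta$ and $48$ in \eqref{eq:Cpar}, and $36+18\theta$ and $27$ in \eqref{eq:Cpro}. Hence $C\PRO<C\BIT<C\PAR$ for such $P$.

\section{Coding over an Arbitrary Number of Blocks}

This section proves Theorems~\ref{thm:par} and~\ref{thm:pro} and Corollary~\ref{cor:sys}. The lemmas developed here are used again for three blocks.

\subsection{The Converse Proof}

We begin by rewriting the bounds. For $U\to X\to B\to A$, let
\begin{align}
\alpha(U)=I(X;A|U),\qquad d(U)=I(X;B|A,U)=I(X;B|U)-I(X;A|U).
\end{align}
For a chain, put $\Lambda_k(\kappa)=L\alpha(U_k)+\kappa d(U_k)$. Then $\Lambda_K=0$, and
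\begin{align}
\alpha(U_j)=\sum_{k>j}a_k,\qquad d(U_j)=\sum_{k>j}(b_k-a_k),\qquad r_k(\kappa)=\Lambda_{k-1}(\kappa)-\Lambda_k(\kappa).
\label{eq:tel}
\end{align}
Since $\sum_{l=0}^{j-1}d(U_l)=\sum_k\min(k,j)(b_k-a_k)$ and $I(X;A)=\sum_ka_k$, we have
\begin{align}
\sum_{k\leq j}r_k(k)+j\sum_{k>j}b_k=LI(X;A)+\sum_{l=0}^{j-1}d(U_l)-(L-j)\alpha(U_j).
\label{eq:id1}
\end{align}
Likewise, for any numbers $\kappa_k$ with $\kappa_0=0$,
\begin{align}
\sum_{k\leq j}r_k(\kappa_k)=LI(X;A)+\sum_{l=0}^{j-1}(\kappa_{l+1}-\kappa_l)d(U_l)-\kappa_jd(U_j)-L\alpha(U_j).
\label{eq:id2}
\end{align}
The next two lemmas are proved in Appendix A.

\begin{lemma}\label{lem:gauss}
In the Gaussian case, every chain can be replaced by a layering with the same number of layers such that $I(X;A)$ does not decrease and, for $k\geq0$, $d(U_k)$ is unchanged and $\alpha(U_k)$ does not increase.
\end{lemma}

This replacement does not decrease \eqref{eq:id1} or \eqref{eq:id2}. The right sides of \eqref{eq:b0}--\eqref{eq:b3} are non-negative combinations of the sums \eqref{eq:id2}, so they do not decrease either. In each converse it is therefore enough to produce a chain. In the discrete case our chains will be finite-valued by construction.

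Fix a code with error probability at most $\e$. We place all outputs on one probability space by passing each $X_{it}$ through the good channel to obtain $B_{it}$, and degrading $B_{it}$ to obtain $A_{it}$, with independent noise for different $(i,t)$. Let $Y_s$ consist of all the $A_{it}$, together with the $B_{it}$ for $i\in s$. The decoder for state $s$ is a function of $Y_s$, and $Y_{s'}$ is part of $Y_s$ whenever $s'\subseteq s$. Define
\begin{align}
M_s=(G_{s'}W)_{s'\subseteq s}.
\end{align}
Then $H(M_s)\geq(\log2)\operatorname{rank}G_s$.

\begin{lemma}\label{lem:fano}
For all $s$ we have $H(M_s|Y_s)\leq n\delta$, where $\delta\to0$ as $\e\to0$ and $n\to\infty$.
\end{lemma}

For a function $M$ of $W$, define
\begin{align}
F(M,s)=\frac1nI(\X;Y_s|M),\qquad F_M(j)=\binom Lj^{-1}\sum_{|s|=j}F(M,s).
\end{align}
We write $F_\emptyset$ when $M$ is constant. If $M'$ is another function of $W$ that determines $M$, the chain rule gives
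\begin{align}
F(M,s)-F(M',s)=\frac1nI(M';Y_s|M).
\label{eq:diff}
\end{align}
If in addition $M'$ is a function of $M_s$ for every $s$ of size $j$, then Lemma~\ref{lem:fano} yields
\begin{align}
\frac1nH(M'|M)\leq F_M(j)-F_{M'}(j)+\delta.
\label{eq:peel}
\end{align}

We now introduce the auxiliary variables. For $i\notin s$, let $O(s,i,t)$ be obtained from $Y_s$ by deleting $A_{it}$ and adding $B_{i1},\dots,B_{i,t-1}$. It contains no output of position $(i,t)$, so
\begin{align}
\big(W,O(s,i,t)\big)\to X_{it}\to B_{it}\to A_{it}.
\label{eq:markov}
\end{align}
Let $\Pi$ be a uniform permutation of $[L]$ and let $T$ be uniform on $[n]$, independent of each other and of everything else. Put $S_j=\{\Pi_1,\dots,\Pi_j\}$, and let $(X,B,A)$ be the symbols at position $(\Pi_L,T)$. In the Gaussian case $\E|X|^2\leq P$. For any family $(N_s)$ of functions of $W$ and $0\leq j<L$, define
\begin{align}
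V_j=\big(\Pi,\ T,\ N_{S_j},\ O(S_j,\Pi_L,T)\big).
\end{align}
We write $V_j(M)$ when $N_s=M$ for all $s$. Every $V_j$ is an observation about the same symbol $X$, made as the other blocks turn good one at a time. This is how a single chain is obtained from receivers that are not ordered.

We shall use the following fact. If $U$ is a function of $U'$ and $U'\to X\to B\to A$, then replacing $U$ by $U'$ does not increase $\alpha(U)$, $d(U)$ or their sum $I(X;B|U)$. Indeed,
$d(U)=I(X,U';B|A,U)\geq d(U')$, and the argument for $\alpha$ is the same. Uses of this fact are marked by $(\star)$.

\begin{lemma}\label{lem:single}
For $0\leq j<L$, with expectations taken over $\Pi$,
\begin{align}
\E\big[F(N_{S_j},S_j\cup\{\Pi_L\})-F(N_{S_j},S_j)\big]&=d(V_j),\label{eq:slope}\\
\E\,F(N_{S_j},S_j)&\geq(L-j)\alpha(V_j).\label{eq:low1}
\end{align}
Moreover, for every function $M$ of $W$,
\begin{align}
F_M(j)\geq L\alpha(V_j(M))+j\,d(V_j(M)).\label{eq:low2}
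\end{align}
\end{lemma}

\begin{IEEEproof}
Let $M$ be any function of $W$. For $i\notin s$, the chain rule and \eqref{eq:markov} give
\begin{align*}
n\big[F(M,s\cup\{i\})-F(M,s)\big]&=I(\X;B_{i1},\dots,B_{in}|M,Y_s)\\
&=\sum_tI\big(X_{it};B_{it}\,\big|\,A_{it},M,O(s,i,t)\big).
\end{align*}
Taking $M=N_s$ and averaging proves \eqref{eq:slope}.

Next, regard $Y_s$ as a list with one entry per position. The entry is $A_{it}$ if $i\notin s$, and $(A_{it},B_{it})$ if $i\in s$. In lexicographic order, all entries before position $(i,t)$ are contained in $O(s\setminus\{i\},i,t)$. The chain rule therefore gives
\begin{align}
nF(M,s)\stackrel{(\star)}{\geq}\sum_{i\notin s}\sum_tI\big(X_{it};A_{it}|M,O(s,i,t)\big)+\sum_{i\in s}\sum_tI\big(X_{it};B_{it}|M,O(s\setminus\{i\},i,t)\big).
\end{align}
The pair $(S_j,\Pi_L)$ is uniform over the pairs $(s,i)$ with $|s|=j$ and $i\notin s$. With $M=N_s$, the first double sum thus has average $n(L-j)\alpha(V_j)$ over $|s|=j$. This proves \eqref{eq:low1}, and also \eqref{eq:low2} for $j=0$. For fixed $M$ and $j\geq1$, the second double sum has average
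\begin{align*}
nj\,I(X;B|V_{j-1}(M))\stackrel{(\star)}{\geq}nj\big[\alpha(V_j(M))+d(V_j(M))\big],
\end{align*}
which completes the proof of \eqref{eq:low2}.
\end{IEEEproof}

\begin{lemma}\label{lem:line}
For every function $M$ of $W$ and every $0\leq j<L$, there is a number $e\geq0$ such that
\begin{align}
F_M(l)\leq L\alpha(V_j(M))+l\,d(V_j(M))+e,\qquad l=0,\dots,L,
\end{align}
with equality for $l=j$ and $l=j+1$.
\end{lemma}

\begin{IEEEproof}
Choose $e$ to give equality at $l=j$. It is non-negative by \eqref{eq:low2}. By \eqref{eq:slope} we have $F_M(l+1)-F_M(l)=d(V_l(M))$, which is non-increasing in $l$ by $(\star)$. So $F_M$ is concave, and the right side is the line through its values at $j$ and $j+1$.
\end{IEEEproof}

Finally, memorylessness and concavity of mutual information in the input distribution give
\begin{align}
F_\emptyset(0)\leq LI(X;A).\label{eq:start}
\end{align}

\begin{IEEEproof}[The converse proof of Theorem~\ref{thm:par}]
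Take $N_s=M_s$ and $U_j=V_j$ for $0\leq j<L$. For $j<L-1$, the variable $U_j$ is a function of $U_{j+1}$, so these variables form a chain. For $i\notin s$, let $B_i$ denote the good output of block $i$. Lemma~\ref{lem:fano} gives
\begin{align*}
I(\X;B_i|Y_s)\leq I(\X;B_i|Y_s,M_s)+n\delta.
\end{align*}
Averaging and applying \eqref{eq:slope}, we obtain
\begin{align}
F_\emptyset(l+1)\leq F_\emptyset(l)+d(U_l)+\delta,\qquad 0\leq l<L.\label{eq:step}
\end{align}
For an admissible tuple and a corresponding code, it follows that
\begin{align}
R_j-\e&\stackrel{(a)}{\leq}F_\emptyset(j)-\E\,F(M_{S_j},S_j)+\delta\nonumber\\
&\stackrel{(b)}{\leq}LI(X;A)+\sum_{l=0}^{j-1}d(U_l)-(L-j)\alpha(U_j)+(j+1)\delta.
\end{align}
Here $(a)$ uses $H(M_s)\leq I(M_s;Y_s)+n\delta$ and \eqref{eq:diff}. Step $(b)$ uses \eqref{eq:start}, \eqref{eq:step} and \eqref{eq:low1}, where the last is replaced by $F\geq0$ when $j=L$. By \eqref{eq:id1}, this is \eqref{eq:par} up to vanishing terms.
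\end{IEEEproof}

\begin{remark}
Linearity of $G_s$ is used only to ensure that $G_sW$ is uniform on its range. Allowing the receiver to decode arbitrary uniformly distributed functions of the message would not enlarge $\R\PAR$.
\end{remark}

\begin{IEEEproof}[The converse proof of Theorem~\ref{thm:pro}]
For a progressive code, $M_s$ is equivalent to a prefix $M^{(k)}$ that depends only on $k=|s|$, and these prefixes are nested. Let $M^{(-1)}$ be constant. For $0\leq k<L$, put $U_k=V_k(M^{(k)})$, and let $e_k\geq0$ be the corresponding number in Lemma~\ref{lem:line}. The $U_k$ form a chain, and
\begin{align*}
F_{M^{(k)}}(l)=\Lambda_k(l)+e_k,\qquad l=k,k+1.
\end{align*}
Set $e_{-1}=e_L=0$. By \eqref{eq:peel} and \eqref{eq:tel}, with \eqref{eq:start} for $k=0$ and $F\geq0$ for $k=L$,
\begin{align}
\frac1nH(M^{(k)}|M^{(k-1)})\leq F_{M^{(k-1)}}(k)-F_{M^{(k)}}(k)+\delta\leq r_k(k)+e_{k-1}-e_k+\delta.
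\end{align}
Summing over $k\leq j$ and dropping $-e_j$ gives \eqref{eq:pro} up to vanishing terms.
\end{IEEEproof}

\subsection{Achievability}\label{sec:ach}

The code used inside a block is described by the following lemma, which is proved in Appendix A.

\begin{lemma}\label{lem:block}
Fix a layering with layers $0,\dots,K$ and a number $\eta\in(0,1)$. Let layer $k$ have a base index of $\lfloor(1-\eta)na_k/\log2\rfloor$ bits and a bin index of $\lfloor(1-\eta)n(b_k-a_k)/\log2\rfloor$ bits. There is a random code of length $n$ for these indices, obeying the power constraint in the Gaussian case, for which the following hold with probability tending to one, uniformly in the values of the indices.
\begin{enumerate}
\item All indices are recovered from the good output.
\item For each $j$, the base indices of layers $0,\dots,j$ are recovered from the bad output and the bin indices of these layers.
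\end{enumerate}
\end{lemma}

Use this code in every block. All base indices consist of distinct message bits. If the bin indices of layer $k$ have $\ell>0$ bits, view them as elements of $\mathbb{F}_{2^\ell}$. Let the $L$ bin indices of that layer be a codeword of a systematic $[L,k]$ Reed--Solomon code, whose $k$ information symbols consist of further message bits. Such a code exists for large $n$. For $k=0$ all bin indices are zero. Ignoring rounding and the factor $1-\eta$, layer $k$ carries the rate
\begin{align*}
La_k+k(b_k-a_k)=r_k(k).
\end{align*}

In a state with $j$ good blocks, the receiver first decodes all indices in those blocks. For each $k\leq j$ it then knows at least $k$ symbols of the MDS codeword, and hence all bin indices of layer $k$. It can therefore decode the base indices of layers $0,\dots,j$ in the bad blocks, so these layers are recovered completely. Ordering the message bits by layer gives a progressive code that achieves \eqref{eq:pro}.

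In a layer $k>j$, the receiver holds $j$ base indices and $j$ symbols of the MDS codeword. These are linearly independent parities of total rate $jb_k$, which gives \eqref{eq:par}. On average over the states of size $j$, the good blocks contain $jk/L$ information symbols. The message bits that the receiver holds from this layer thus have average rate
\begin{align*}
ja_k+\frac{jk}{L}(b_k-a_k)=\frac jL\,r_k(k),
\end{align*}
which gives \eqref{eq:sys}.

The sum of the error probabilities over the $2^L$ states tends to zero on average over the codebooks, and hence for some choice of codebooks. Letting $\eta\to0$ proves Theorems~\ref{thm:par} and~\ref{thm:pro} and the first part of Corollary~\ref{cor:sys}. The bounds \eqref{eq:par} and \eqref{eq:sys} differ only in the terms with $0<j<k<L$. There are no such terms for $L=2$, which proves the second part.

\section{Bit Codes for Three Blocks}

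We now prove Theorem~\ref{thm:bit}. The new issue is how to account for the bits that are decoded in exactly two of the three states with one good block.

\subsection{The Converse Proof}

For a bit code, each $M_s$ can be viewed as a set of message bits, and these sets increase with $s$. Say that a bit is decoded at $s$ if it belongs to $M_s$. We partition the bits of $M_{[3]}$ by placing each in the first of the following classes that applies.
\begin{itemize}
\item Class 0: the bit is decoded at the empty set.
\item Class 1: the bit is decoded at all three singletons.
\item Class 2: the bit is decoded at exactly two singletons.
\item Class 3: the bit is decoded at all three pairs.
\item Class 4: all remaining bits.
\end{itemize}
Every pair meets any two singletons, so a bit of class 2 is decoded at all pairs. A bit of class 3 or 4 is decoded at no more than one singleton, and a bit of class 4 at no more than two pairs. Let $nx_k$ be the entropy of class $k$. Then \eqref{eq:b0}--\eqref{eq:b3} hold with $R_j-\e$ in place of $R_j$ and $x_k$ in place of $\rho_k$.

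In each of those inequalities the coefficients are non-negative and non-increasing in $k$. By summation by parts, it suffices to find a chain for which
\begin{align}
\sum_{k\leq l}x_k\leq\sum_{k\leq l}\rho_k+6\delta,\qquad l=0,\dots,4.\label{eq:goal}
\end{align}

Let $M^{(k)}$ consist of classes $0,\dots,k$, and abbreviate $F_{M^{(k)}}$ to $F_k$. From \eqref{eq:peel},
\begin{align}
x_0&\leq F_\emptyset(0)-F_0(0)+\delta, & x_1&\leq F_0(1)-F_1(1)+\delta,\nonumber\\
x_3&\leq F_2(2)-F_3(2)+\delta, & x_4&\leq F_3(3)+\delta.
\label{eq:four}
\end{align}
The next lemma supplies the bound for class 2.

\begin{lemma}\label{lem:half}
We have
\begin{align}
x_2\leq\Big[\tfrac32F_1(1)-\tfrac12F_1(0)\Big]-\Big[\tfrac32F_2(1)-\tfrac12F_2(0)\Big]+\tfrac32\delta.
\end{align}
\end{lemma}

\begin{IEEEproof}
Split class 2 as $D=(D_1,D_2,D_3)$, where $D_i$ holds the bits that are not decoded at $\{i\}$. Let $D_{-i}$ denote the other two parts, both of which are decoded at $\{i\}$. Then
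\begin{align}
I(D;Y_{\{i\}}|M^{(1)})&=I(D_{-i};Y_{\{i\}}|M^{(1)})+I(D_i;Y_{\{i\}}|M^{(1)},D_{-i})\nonumber\\
&\stackrel{(a)}{\geq}H(D_{-i})-n\delta+I(D_i;Y_\emptyset|M^{(1)},D_{-i})\nonumber\\
&\stackrel{(b)}{\geq}H(D_{-i})-n\delta+I(D_i;Y_\emptyset|M^{(1)},D_1,\dots,D_{i-1}).
\end{align}
Step $(a)$ uses Lemma~\ref{lem:fano} and the fact that $Y_\emptyset$ is part of $Y_{\{i\}}$. Both $(a)$ and $(b)$ use the mutual independence of $M^{(1)},D_1,D_2,D_3$. Summing over $i$ gives
\begin{align*}
\sum_{i=1}^3I(D;Y_{\{i\}}|M^{(1)})\geq2nx_2-3n\delta+I(D;Y_\emptyset|M^{(1)}).
\end{align*}
By \eqref{eq:diff}, this reads $3[F_1(1)-F_2(1)]\geq2x_2-3\delta+F_1(0)-F_2(0)$, which is the claim.
\end{IEEEproof}

Now choose
\begin{align*}
U_0=V_0(M^{(0)}),\qquad U_1=V_0(M^{(1)}),\qquad U_2=V_0(M^{(2)}),\qquad U_3=V_2(M^{(3)}).
\end{align*}
Each of these variables is a function of the next, so they form a chain. Lemma~\ref{lem:line} provides $e_0,\dots,e_3\geq0$ such that
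\begin{align*}
F_k(l)&=\Lambda_k(l)+e_k &&\text{for }k=0,1,2\text{ and }l=0,1,\\
F_2(2)&\leq\Lambda_2(2)+e_2,\\
F_3(l)&=\Lambda_3(l)+e_3 &&\text{for }l=2,3.
\end{align*}
Since $\Lambda_k$ is affine, the two brackets in Lemma~\ref{lem:half} equal $\Lambda_1(\frac32)+e_1$ and $\Lambda_2(\frac32)+e_2$. Substituting into \eqref{eq:four} and Lemma~\ref{lem:half}, and using \eqref{eq:tel} and \eqref{eq:start}, we get
\begin{align*}
x_0&\leq\rho_0-e_0+\delta,\\
x_1&\leq\rho_1+e_0-e_1+\delta,\\
x_2&\leq\rho_2+e_1-e_2+\tfrac32\delta,\\
x_3&\leq\rho_3+e_2-e_3+\delta,\\
x_4&\leq\rho_4+e_3+\delta.
\end{align*}
The partial sums of these inequalities give \eqref{eq:goal}, and the converse follows.

\subsection{Achievability}

Cut every block into two halves of length $\lfloor n/2\rfloor$, and label the halves of block $i$ by $(i,i')$ for the two values $i'\neq i$. Each half carries the code of Lemma~\ref{lem:block} with five layers, and all base indices consist of distinct message bits.

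The bin indices of layers $0,1,3,4$ are formed as shown in Table~\ref{tbl:code}, once across the three first halves and once across the three second halves. In layer 2, the halves $(i,i')$ and $(i',i)$ share one bin index, and the three shared indices consist of distinct message bits. This layer has rate $3a_2+\frac32(b_2-a_2)=\rho_2$.

\begin{table}[ht]
\caption{The five layers of the three-block code. The symbols $v,v',v''$ denote distinct message bits in each use.}
\label{tbl:code}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Layer & Bin indices in blocks $1,2,3$ & Rate & Average fraction decoded for $j=0,1,2,3$\\
\hline\hline
0 & $(0,0,0)$ & $3a_0$ & $1,\ 1,\ 1,\ 1$\\
1 & $(v,v,v)$ & $2a_1+b_1$ & $0,\ 1,\ 1,\ 1$\\
2 & one index per pair of blocks & $\frac32(a_2+b_2)$ & $0,\ \frac23,\ 1,\ 1$\\
3 & $(v,v',v\oplus v')$ & $a_3+2b_3$ & $0,\ \frac13,\ 1,\ 1$\\
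4 & $(v,v',v'')$ & $3b_4$ & $0,\ \frac13,\ \frac23,\ 1$\\
\hline
\end{tabular}
\end{table}

It remains to check the last column. With no good block, layer 0 is decoded, and with three good blocks everything is decoded.

\textbf{One good block.} Suppose that block $i$ is good. The bin indices of layers 0 and 1 are then known everywhere, so these layers are decoded completely. The bin index of layer 2 is known in the four halves $(i,i')$ and $(i',i)$. The receiver thus obtains four of the six base indices and two of the three shared indices, which is two thirds of the layer. In layers 3 and 4 it obtains the indices of block $i$. The bin indices of layer 3 are message bits for two of the three values of $i$, so the average decoded rate in that layer is $a_3+\frac23(b_3-a_3)=\frac13\rho_3$. In layer 4 it is $b_4=\frac13\rho_4$.

\textbf{Two good blocks.} Every pair of blocks contains a good one, and any two of $v,v',v\oplus v'$ determine the third. All bin indices of layers $0,\dots,3$ are therefore known, and these layers are decoded completely. The two good blocks also deliver two thirds of layer 4.

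These fractions are the coefficients in \eqref{eq:b0}--\eqref{eq:b3}. The codebooks are fixed as in Section~\ref{sec:ach}, and Theorem~\ref{thm:bit} follows.

\section{Gaussian Fading}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gauss}]
Weight the $j$-th bound of Theorem~\ref{thm:par}, \ref{thm:pro} or~\ref{thm:bit} by $\pi_j/L$, and sum over $j$. By \eqref{eq:ab}, the capacity in question is the maximum of
\begin{align}
\sum_k\int_{z_k}^{z_{k-1}}u_k(z)\,dz\label{eq:util}
\end{align}
over $P=z_{-1}\geq z_0\geq\cdots\geq z_K=0$. Here $u_k$ is the $k$-th term under the maximum in \eqref{eq:Cpar}, \eqref{eq:Cpro} or \eqref{eq:Cbit}, including the factor $1/L$. The sum \eqref{eq:util} is at most $\int_0^P\max_ku_k(z)\,dz$.

In all three cases $u_k=\lambda_ka+\mu_kb$, where $\lambda_k$ is non-increasing in $k$. The ratio $a(z)/b(z)$ increases with $z$. Hence, if $k<l$ and $u_k(z)\geq u_l(z)$, the same inequality holds for every larger $z$. The smallest maximizing index is therefore a non-increasing function of $z$, and its level sets define a layering that attains the bound. The statement for $L=2$ follows from Corollary~\ref{cor:sys}.
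\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:iid}]
The formulas for $L=2$ and $L=3$ follow by inserting the binomial probabilities. For \eqref{eq:rare}, let $u_k$ be the terms of \eqref{eq:Cpar}. They satisfy
\begin{align}
L(u_{k+1}-u_k)=\Pr(J\geq k+1)(b-a)-(L-k)\pi_ka.\label{eq:incr}
\end{align}
Since $\pi_{k+1}/\pi_k$ decreases with $k$, so does $\Pr(J\geq k)/\pi_k$. It follows that
\begin{align*}
\frac{\Pr(J\geq k+1)}{(L-k)\pi_k}=\frac{p}{q(k+1)}\cdot\frac{\Pr(J\geq k+1)}{\pi_{k+1}}
\end{align*}
decreases with $k$. Also $(b-a)/a\leq(g_B-g_A)/g_A$ for all $z\geq0$. The hypothesis thus makes \eqref{eq:incr} non-positive for all $k\geq1$, so $C\PAR$ equals the right side of \eqref{eq:rare} and is attained using only layers 0 and 1. For such a layering \eqref{eq:par} and \eqref{eq:sys} coincide, and hence $C\BIT=C\PAR$.
\end{IEEEproof}

\section{Conclusion}

We determined the expected capacity of degraded two-state fading over two and three blocks. For any number of blocks, we determined the rate regions of parity codes and progressive codes. In each case it is optimal to use superposition coding within the blocks and erasure coding across them, with the erasure code applied only to the part of each index that the bad channel cannot carry.

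For $L\geq4$, the region of bit codes lies between \eqref{eq:sys} and \eqref{eq:par}. These bounds give the exact expected capacity under the condition of Corollary~\ref{cor:iid}, but the general case remains open. Our results also leave open the case of more than two fading states.

\section*{Appendix A}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:gauss}]
We have $\alpha(U_k)\leq I(X;A)\leq\log(1+g_AP)$, so $\alpha(U_k)=\log(1+g_Ay_k)$ for some $y_k\in[0,P]$. The variable $A/\sqrt{g_A}$ is the sum of $B/\sqrt{g_B}$ and an independent Gaussian of variance $1/g_A-1/g_B$. The conditional entropy power inequality \cite{ElGamalKim11} states that $e^{h(Y+Z|U)}\geq e^{h(Y|U)}+e^{h(Z)}$ for complex scalars $Y$ and $Z$, with $Z$ independent of $(Y,U)$. Applied here, it gives
\begin{align*}
\frac{e^{\alpha(U_k)}}{g_A}\geq\frac{e^{I(X;B|U_k)}}{g_B}+\frac1{g_A}-\frac1{g_B},
\end{align*}
that is, $I(X;B|U_k)\leq\log(1+g_By_k)$. Therefore
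\begin{align*}
0\leq d(U_k)\leq\phi(y_k),\qquad\text{where }\ \phi(z)=\log\frac{1+g_Bz}{1+g_Az}.
\end{align*}
The function $\phi$ is continuous and strictly increasing, with $\phi(0)=0$. So there is a unique $z_k\in[0,y_k]$ with $\phi(z_k)=d(U_k)$. By \eqref{eq:tel}, the $z_k$ are non-increasing and $z_K=0$. The layering that they define has the same values of $d$. Its values of $\alpha$ are $\log(1+g_Az_k)\leq\alpha(U_k)$, and it has $I(X;A)=\log(1+g_AP)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:fano}]
Since $G_sW$ is uniform on its range, Fano's inequality gives
\begin{align*}
H(G_sW|Y_s)\leq\log2+\e H(G_sW).
\end{align*}
Let $C_B<\infty$ be the capacity of the good channel, at power $P$ in the Gaussian case. Then $I(G_sW;Y_s)\leq nLC_B$, so $H(G_sW)\leq(nLC_B+\log2)/(1-\e)$. Because $Y_{s'}$ is part of $Y_s$ for $s'\subseteq s$,
\begin{align*}
H(M_s|Y_s)\leq\sum_{s'\subseteq s}H(G_{s'}W|Y_{s'})\leq2^L\Big[\log2+\frac{\e(nLC_B+\log2)}{1-\e}\Big].
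\end{align*}
Take $n\delta$ to be the right side.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:block}]
Generate a superposition codebook. For each word $u_{k-1}^n$ of layer $k-1$ and each pair of indices of layer $k$, draw a word $u_k^n$ independently, letter by letter, from $P_{U_k|U_{k-1}}$. The selected word of layer $K$ is transmitted.

Both decoders proceed one layer at a time. Let $(Y,I_k)=(B,b_k)$ for the good output and $(Y,I_k)=(A,a_k)$ for the bad output, and suppose that $u_{k-1}^n$ has been found correctly. The good decoder searches over both indices of layer $k$. The bad decoder knows the bin index and searches only over the base index. In either case there are at most $e^{(1-\eta)nI_k}$ candidates. If $I_k=0$ there is only one. Otherwise the decoder selects the unique candidate for which
\begin{align*}
\sum_{t=1}^n\log\frac{p(y_t|u_{k,t})}{p(y_t|u_{k-1,t})}\geq(1-\eta/2)nI_k.
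\end{align*}
The true candidate passes this test with probability tending to one, by the law of large numbers. Any other candidate is independent of the output given $u_{k-1}^n$, so by Markov's inequality it passes with probability at most $e^{-(1-\eta/2)nI_k}$. A union bound over the candidates and the layers completes the analysis. None of these probabilities depends on the values of the indices.

In the Gaussian case, first multiply all the variances by a constant below one, chosen so close to one that each positive $I_k$ stays above $(1-\eta/2)$ times its original value. Send the zero word whenever the selected word violates the power constraint. This happens with probability tending to zero.
\end{IEEEproof}

\end{document}
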